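\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\El}{\operatorname{El}}
\newcommand{\one}{\mathbf{1}}

\title{A formula for the elliptic curves through $n+3$ points in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
Let $p_1,\ldots,p_{n+3}$ be points of $\bbP^n$, $n\ge 2$, no $n+1$ of which lie in a hyperplane. Denote by $\El=\El(n;p_1,\ldots,p_{n+3})$ the subscheme of the Hilbert scheme parametrizing nonsingular elliptic curves of degree $n+1$ through these points. I.~Dolgachev \cite{Do} proved that $\El$ is isomorphic to an open subset of a smooth complete intersection $X$ of $n-2$ diagonal quadrics in $\bbP^{n+2}$. The variety $X$ is Fano for $n\le 6$, Calabi--Yau for $n=7$, and of general type for $n\ge 8$. He also related the sign changes of the coordinates on $X$ to Cremona transformations of $\bbP^n$.

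We give a simpler proof by writing the curves down. The given points determine distinct constants $a_1,\ldots,a_{n+3}$. A point of $X$ is a vector $y$ such that $y_i^2=f(a_i)$ for a polynomial $f$ of degree at most $4$. The corresponding elliptic curve is the image of the curve $s^2=f(t)$ under the map
\[
(t,s)\longmapsto \Bigl(\frac{s+y_1}{t-a_1},\ldots,\frac{s+y_{n+3}}{t-a_{n+3}}\Bigr)
\quad \bmod\ \bigl\langle (1,\ldots,1),\,(a_1,\ldots,a_{n+3})\bigr\rangle .
\]
The Riemann--Roch theorem shows that every curve of $\El$ is obtained exactly once.

The proof in \cite{Do} uses the cohomological theory of association to pass to double covers of $\bbP^1$. It then presents $\El$ as a Galois cover of an open subset of $\bbP^4$, and recognizes this cover from the fundamental group of the complement of a hyperplane arrangement. The formula replaces these three steps. The Cremona action is studied in \cite{Do} by means of a Weyl group and Coble's results on Weddle varieties \cite{CobleWeddle}; here it takes one computation with divisors on the curve. Our argument gives an isomorphism of schemes over any algebraically closed field $k$ of characteristic $\ne 2$. It also answers the two questions left in Remarks 3.9 and 4.13 of \cite{Do}. We do not discuss the separate results of \cite[\S5]{Do} on nine points in $\bbP^5$.

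The idea of using the pencil $|p_1+\cdots+p_{n+3}-H|$, where $H$ is a hyperplane section of the curve, is taken from \cite{Do}. Lemma~\ref{formula} is an explicit case of the association of Coble and Goppa (see \cite{CobleAss}, \cite{EP}, \cite{Iw}). The function $(s+y_i)/(t-a_i)$ is the classical one from the addition formula for the Weierstrass $\zeta$-function. Varieties of curves $s^2=f(t)$ with marked points are familiar from constructions of elliptic curves of high rank, for example \cite{Ya}. The effect of a standard Cremona transformation on an elliptic curve through its base points is also well known (see \cite{ET}). No result of these papers is used in the proofs.

\section{Points and quadrics}

\subsection{}\label{points}
Put $N=n+3$. Let $e_1,\ldots,e_N$ be the standard basis of $k^N$, and let $\one=(1,\ldots,1)$. For $b\in k^N$ not proportional to $\one$, let $\bbP_b$ be the $n$-dimensional projective space of lines in $k^N/\langle\one,b\rangle$. The linear forms on it are the sums $\sum c_ix_i$ with
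\begin{equation}\label{forms}
\sum c_i=\sum c_ib_i=0 .
\end{equation}

Choose vectors representing $p_1,\ldots,p_N$. The linear relations among them form a two-dimensional space, and a nonzero relation has at most one zero coefficient. So a general relation has none, and after rescaling the vectors we may assume that $\one$ is a relation. Complete it to a basis $\one,a$ of the relations. The $a_i$ are distinct, because $a-a_i\one$ is a nonzero relation. From now on
\[
\bbP^n=\bbP_a,\qquad p_i=[e_i].
\]

\subsection{}\label{quadrics}
The vectors $(f(a_1),\ldots,f(a_N))$ with $\deg f\le 4$ form a five-dimensional subspace of $k^N$. Let $X\subset\bbP^{n+2}$ be the pre-image of the corresponding $\bbP^4$ under the map $(y_i)\mapsto(y_i^2)$. Thus a vector $y\ne0$ represents a point of $X$ if and only if
\[
y_i^2=f(a_i),\qquad i=1,\ldots,N,
\]
for some $f$ of degree $\le 4$, which is then unique. Let $X^\circ$ be the dense open subset where $f$ has degree $3$ or $4$ and no multiple roots.

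Put $A_i=\prod_{j\ne i}(a_i-a_j)$. Lagrange interpolation gives $\sum g(a_i)/A_i=0$ for $\deg g\le n+1$. Taking $g=t^mf$, we obtain $n-2$ independent linear equations of our $\bbP^4$. Hence $X$ is defined by the diagonal quadrics
\begin{equation}\label{X}
\sum_{i=1}^N \frac{a_i^m}{A_i}\,y_i^2=0,\qquad m=0,\ldots,n-3 .
\end{equation}
Since $f$ has at most four roots, at least $n-1$ coordinates of a point of $X$ are nonzero. Any $n-2$ of the corresponding columns of the Jacobian matrix of \eqref{X} form a Vandermonde matrix, up to nonzero factors. So $X$ is a smooth complete intersection of dimension $4$. In particular it is irreducible, and $\omega_X\cong\calO_X(n-7)$ by adjunction.

\section{Parametrization of the elliptic curves}

\subsection{Lemma}\label{formula}
{\it Let $C$ be the nonsingular projective curve $s^2=f(t)$, where $f$ has degree $3$ or $4$ and no multiple roots, and let $D$ be the divisor of poles of $t$. Let $P_i=(b_i,y_i)$, $i=1,\ldots,N$, be distinct points of $C\setminus D$, and let $Z=\sum P_i$. Then the functions
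\[
x_i=\frac{s+y_i}{t-b_i}
\]
define an embedding $x:C\to\bbP_b$. It is given by the complete linear system $|Z-D|$, and it sends $P_i$ to $[e_i]$.}

\begin{proof}
The function $t$ takes each value at most twice, and $N\ge5$. So $\bbP_b$ and its points $[e_i]$ are defined. Write $f(t)-f(b_i)=(t-b_i)g_i(t)$. Then
\begin{equation}\label{two}
x_i=\frac{s+y_i}{t-b_i}=\frac{g_i(t)}{s-y_i},
\end{equation}
so $x_i$ is regular on $C\setminus D$ away from $P_i$. At $P_i$ it has a simple pole. This is seen from the first expression if $y_i\neq0$, and from the second if $y_i=0$.

Near $D$ the function $s/t^2$ is regular, and $1/t$ is an equation of $D$. Therefore
\begin{equation}\label{infinity}
x_i-\frac st-b_i\,\frac{s}{t^2}=\frac{1}{t-b_i}\Bigl(y_i+b_i^2\,\frac s{t^2}\Bigr)
\end{equation}
vanishes on $D$. It follows that $\sum c_ix_i\in H^0(C,\calO(Z-D))$ whenever $c$ satisfies \eqref{forms}. The $x_i$ are linearly independent because of their poles, so these sums form a space of dimension $n+1$. By Riemann--Roch it is the whole of $H^0(C,\calO(Z-D))$. As $\deg(Z-D)=n+1\ge3$, the map $x$ is an embedding. Finally, $x_i$ is the only coordinate with a pole at $P_i$, so $x(P_i)=[e_i]$.
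\end{proof}

\subsection{}
For $y\in X^\circ$, apply the lemma to the curve $s^2=f(t)$ and its points $(a_i,y_i)$. The image is a curve $B_y\in\El$. Multiplying $y$ and $s$ by $\lambda$, and $f$ by $\lambda^2$, multiplies all the $x_i$ by $\lambda$. So $B_y$ depends only on the point of $X^\circ$.

\subsection{Theorem}\label{main}
{\it The map $y\mapsto B_y$ is an isomorphism $X^\circ\to\El$.}

\begin{proof}
Let $B\in\El$, let $H$ be its hyperplane section, and put $Z=\sum p_i$. The curve $B$ spans $\bbP^n$, so it is embedded by the complete system $|H|$. The system $|Z-H|$ has degree $2$, so it is a pencil without base points.

\emph{Existence of $y$.} Choose a function $t$ whose divisor of poles $D$ belongs to this pencil and is disjoint from $Z$. Write $B$ as $s^2=f(t)$, and put $b_i=t(p_i)$, $y_i=s(p_i)$. The embedding $x:B\to\bbP_b$ of Lemma~\ref{formula} is also given by $|Z-D|=|H|$. So there is a projective isomorphism $\gamma:\bbP_b\to\bbP_a$ such that $\gamma\circ x$ is the inclusion of $B$.

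Since $\gamma[e_i]=[e_i]$, the map $\gamma$ is induced by $e_i\mapsto\lambda_ie_i$ with $\lambda_i\neq0$. Hence the vectors $(\lambda_i)$ and $(\lambda_ib_i)$ form a basis of $\langle\one,a\rangle$. Taking their ratio, we see that a single fractional linear transformation carries each $a_i$ to $b_i$. We may therefore choose $t$ from the start so that $b=a$. Then $y\in X^\circ$, and $\gamma$ fixes $N$ points in general position. So $\gamma$ is the identity and $B=B_y$.

\emph{Uniqueness of $y$.} If $B=B_y$, then $t$ is a function on $B$ satisfying
\begin{equation}\label{t}
(t)_\infty\sim Z-H,\qquad t(p_i)=a_i\quad(i=1,\ldots,N).
\end{equation}
Two such functions differ by a fractional linear transformation fixing every $a_i$, so they coincide. The function $t$ determines $s$ up to a constant factor, and $y_i=s(p_i)$.

\emph{Scheme structure.} The formula depends algebraically on $y$, so $y\mapsto B_y$ is a morphism. It suffices to check that it is bijective on $R$-points for every Artinian local $k$-algebra $R$ with residue field $k$, for it is then \'etale and bijective. The argument above applies over $R$, with ``nonzero'' read as ``invertible'', for the following reasons.

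A line bundle of positive degree on a curve $B$ of genus one over $R$ has $H^1=0$. So its module of sections is free and compatible with reduction to $k$. Thus $Z-H$ defines a flat double cover $B\to\bbP^1_R$, unique up to $\mathrm{PGL}_2(R)$. The trace splits the direct image of $\calO_B$ as $\calO\oplus\calO(-2)$. This gives the equation $s^2=f(t)$, with $s$ unique up to a unit. In Lemma~\ref{formula} the ideal of $P_i$ is $(t-b_i,s-y_i)$, so \eqref{two} and \eqref{infinity} again map the linear forms to sections of $\calO(Z-D)$. This map is bijective because its reduction to $k$ is bijective. The rest of the argument is linear algebra valid over a local ring.
\end{proof}

\subsection{Corollary}\label{cor}
{\it The scheme $\El$ is isomorphic to a dense open subset of the smooth complete intersection \eqref{X} of $n-2$ diagonal quadrics in $\bbP^{n+2}$. This intersection is Fano for $n\le6$, Calabi--Yau for $n=7$, and of general type for $n\ge8$.

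The branch divisor of $|Z-H|$ defines a Galois cover $\El\to\bbP^4\setminus\Delta$, where $\Delta$ is the discriminant hypersurface of binary quartics. Its Galois group is the group $\calG_n=\{\pm1\}^N/\{\pm1\}\cong(\bbZ/2\bbZ)^{n+2}$ of sign changes of the $y_i$.}

\begin{proof}
The first part is Theorem~\ref{main} combined with \ref{quadrics}. The map in the second part is $y\mapsto f$, that is, $(y_i)\mapsto(y_i^2)$.
\end{proof}

Note that $(f,y)$, up to scaling, is the same thing as a double cover $t:C\to\bbP^1$ of genus one with a marked point over each $a_i$. This is the description of $\El$ in \cite[Theorem 3.5]{Do}.

\subsection{Remark}
Let $n\ge3$. The projection from $p_N$ omits the coordinate $x_N$, so it sends $B_{(y_1,\ldots,y_N)}$ to $B_{(y_1,\ldots,y_{N-1})}$. The induced map of families is therefore the double cover $y_N^2=f(a_N)$. Its degree, left undetermined in \cite[Remark 3.9]{Do}, is $2$.

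\section{Sign changes and Cremona transformations}

\subsection{}
Fix $i\ne j$, and choose coordinates $z_l$, $l\ne i,j$, in which the $n+1$ points $p_l$ are the coordinate points. Write $p_i=(u_l)$ and $p_j=(v_l)$; all $u_l$ and $v_l$ are nonzero. The Cremona involution
\[
T_{ij}:(z_l)\longmapsto (u_lv_l/z_l)
\]
interchanges $p_i$ and $p_j$.

\subsection{Theorem}\label{cremona}
{\it For every $y\in X^\circ$, the involution $T_{ij}$ transforms $B_y$ into $B_{y'}$, where $y'$ is obtained from $y$ by changing the signs of $y_i$ and $y_j$.}

\begin{proof}
Take $(i,j)=(1,2)$, and let $l,m$ range over $3,\ldots,N$. The hyperplane $z_l=0$ cuts out on $B=B_y$ a divisor $\sum_{m\ne l}p_m+r_l$, with $r_l\ne p_l$. Since $H\sim Z-D$, we have
\begin{equation}\label{r}
r_l\sim p_l+p_1+p_2-D .
\end{equation}
In particular, the points $r_l$ are distinct. Put $Q=\sum r_l$.

On $B$ the coordinates $u_lv_l/z_l$ of $T_{12}$ are proportional to sections with divisors $Q-r_l+p_l$. The point $r_m$ lies in all these divisors except the $m$-th. So the $n+1$ sections are independent, and they span a complete system of degree $n+1$. Thus $T_{12}$ induces an isomorphism $\tau$ from $B$ to a curve $B'\in\El$, with
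\[
\tau(p_1)=p_2,\qquad \tau(p_2)=p_1,\qquad \tau(r_l)=p_l .
\]
Let $Z'=\sum p_i$ on $B'$, and let $H'$ be a hyperplane section of $B'$. By \eqref{r},
\[
\tau^*(Z'-H')\sim (p_1+p_2+Q)-(Q-r_l+p_l)\sim 2(p_1+p_2)-D .
\]

Define involutions $\sigma$ and $\iota$ of $B$ by $q+\sigma(q)\sim p_1+p_2$ and $q+\iota(q)\sim D$. Then $\iota(t,s)=(t,-s)$, and \eqref{r} says that $r_l=\sigma\iota(p_l)$. Also $\sigma^*(2(p_1+p_2)-D)\sim D$. So the isomorphism $\tau\sigma:B\to B'$ pulls $Z'-H'$ back to $D$, and it sends
\[
p_1\mapsto p_1,\qquad p_2\mapsto p_2,\qquad \iota(p_l)\mapsto p_l .
\]
Transport $t$ and $s$ to $B'$ by $\tau\sigma$. Then $t$ satisfies \eqref{t} on $B'$, and the values of $s$ at $p_1,\ldots,p_N$ are $y_1,y_2,-y_3,\ldots,-y_N$. This vector is $-y'$. By the proof of Theorem~\ref{main}, $B'=B_{y'}$.
\end{proof}

\subsection{Corollary}
{\it The group of Cremona transformations generated by the $T_{ij}$ acts on $\El$, and it induces exactly the changes of an even number of signs. These form a subgroup of index $2$ in $\calG_n$ if $n$ is odd, and the whole of $\calG_n$ if $n$ is even.}

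\begin{proof}
The first assertion follows from Theorem~\ref{cremona}. For the second, note that the change of all $N=n+3$ signs is even exactly when $n$ is odd.
\end{proof}

\subsection{Remark}
In \cite[4.4--4.5]{Do}, following \cite{CobleWeddle}, the group generated by the $T_{ij}$ is denoted by $G_n$. Its elements $w_J$ are indexed by the subsets $J\subset\{1,\ldots,N\}$ of even cardinality, added by symmetric difference, with $w_{\{i,j\}}=T_{ij}$. By Theorem~\ref{cremona}, $w_J$ changes the signs of the $y_i$ with $i\in J$. So it acts trivially on $\El$ if and only if $J$ is empty or is the whole set. For odd $n$ this recovers \cite[Theorem 4.12]{Do}. For even $n$ it shows that $G_n\to\calG_n$ is injective, as predicted in \cite[Remark 4.13]{Do}.

\end{document}
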